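\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\dL}{\dim_{\mathrm L}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\kk}{\mathbf k}
\newcommand{\hh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cond}{cond}

\title{Assouad type dimensions of self-affine sets without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principle that the Assouad dimension of a self-affine set is the dimension of a projection plus that of a largest fibre, and its dual for the lower dimension. We prove an Assouad dimension formula of this kind, with no separation condition, for all non-conformal planar systems which are irreducible, diagonal or weakly dominated. Under strong separation we prove the dual formula for the same systems, and we show that for almost every choice of linear parts the largest fibre is an actual slice. An example shows that both slice formulae fail in general. We also compute the Assouad and lower dimensions of Bara\'nski sponges in every dimension.
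\end{abstract}

\section{Introduction}

Fraser \cite{F14} showed that the Assouad dimension of a Bara\'nski or Lalley--Gatzouras carpet is the dimension of a coordinate projection plus the largest dimension of a slice, and that the lower dimension is obtained from the smallest slice instead. He asked what happens for carpets with no grid structure and for sponges in higher dimensions \cite[Questions 4.1 and 4.2]{F14}. Here we extend his theorems to planar self-affine sets with neither a grid nor domination, and to sponges whose coordinates are not ordered.

The results are stated in Section \ref{results}. Section \ref{example} contains a counterexample to the expected general formula, and Section \ref{questions} records what we have not been able to decide. The remaining proofs are in Sections \ref{planar} and \ref{sponges}.

\subsection{Assouad dimension and lower dimension}

Write $N_r(E)$ for the least number of open sets of diameter at most $r$ which cover a bounded set $E\subset\R^d$. The \emph{Assouad dimension} $\dA E$ is the infimum of the $s\geq0$ such that, for some $C>0$,
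\[
N_r\big(B(x,R)\cap E\big)\leq C(R/r)^s\qquad(x\in E,\ 0<r<R\leq1).
\]
The \emph{lower dimension} $\dL E$ is the supremum of the $s\geq 0$ for which the reverse inequality holds for some $C>0$. If $E$ is compact, then $\dL E\leq\dH E\leq\dA E$; see \cite{Fbook}.

\subsection{Self-affine sets and fibre stability}

Let $\{S_i\}_{i\in\I}$ be an iterated function system (IFS) of at least two invertible affine contractions, with linear parts $A_i$ and attractor $F=\bigcup_iS_i(F)$. For a word $\ii=i_1\cdots i_n$ put $S_\ii=S_{i_1}\circ\dots\circ S_{i_n}$, define $A_\ii$ similarly, and let $\ii^-=i_1\cdots i_{n-1}$. The \emph{strong separation condition} (SSC) says that the sets $S_i(F)$ are disjoint. We call a planar IFS \emph{box-like} if each $A_i$ is diagonal or antidiagonal and the sets $S_i((0,1)^2)$ are disjoint subsets of $(0,1)^2$. These are the separated carpets of Feng and Wang \cite{FW} and Fraser \cite{F12}.

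A \emph{direction} is a line $V\subset\R^2$ through the origin, and $\pi_V$ is the orthogonal projection \emph{along} $V$. Let $\mathcal R$ be the set of rank one matrices in the closure of $\{A_\ii/\|A_\ii\|\}$. The set of (backward) \emph{Furstenberg directions} is
\[
X=\{\ker B:B\in\mathcal R\}.
\]
It is empty exactly when the IFS is \emph{conformal}, that is, consists of similarities in suitable coordinates. Anttila and Rutar \cite{AR} call $F$ \emph{fibre stable} if
\begin{equation}\label{stable}
\dA F=\dA\pi_VF+\max_{x\in F}\dA\big(F\cap(x+V)\big)\qquad\text{for some }V\in X.
\end{equation}
They record the expectation that this holds in general, referring to \cite[Question 17.5.1]{Fbook}.

Mackay \cite{Mac} proved \eqref{stable} for Lalley--Gatzouras carpets. Dominated carpets without a grid were studied in \cite{FJ,FR}, and dominated irreducible systems in \cite{BKR,BKY}. The strongest result that we know of is that of Anttila and Rutar. It concerns \emph{weakly dominated} systems, which by \cite{BKM} are the non-conformal systems satisfying $\|A_\ii A_\jj\|\geq c\|A_\ii\|\|A_\jj\|$ for some $c>0$. For these they prove \eqref{stable} under the SSC, and a version for slices of weak tangents with no separation. As they point out, the only non-dominated sets for which \eqref{stable} had been established were the Bara\'nski carpets of \cite{F14}.

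In higher dimensions, the Assouad and lower dimensions are known for Bedford--McMullen sponges \cite{FH} and Lalley--Gatzouras sponges \cite{DFSU,How}, where the coordinates are ordered by their rates of contraction. Without such an ordering, Fraser and Kolossv\'ary \cite{FK} obtained bounds for self-affine \emph{measures}, which are sharp for $d\leq3$. They also showed that these measures need not detect the Assouad dimension of the set.

\section{Results}\label{results}

\subsection{Dimension results in the plane}

\begin{defn}
A non-conformal planar IFS is \emph{tame} unless the matrices $A_i$ have a common invariant line and $\mathcal R$ contains a nilpotent matrix.
\end{defn}

Thus every non-conformal IFS which is irreducible, diagonal, box-like or weakly dominated is tame. Call $V$ \emph{hyperbolic} if some $A_\hh$ has two real eigenvalues of different modulus and $V$ is the eigenline of the smaller one. The hyperbolic directions form a subset $X_h$ of $X$.

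When there are overlaps we measure fibres by columns of cylinders. For $0<w<1$, let
\[
\I_V(w)=\{\jj:\|\pi_VA_\jj\|\leq w<\|\pi_VA_{\jj^-}\|\}.
\]
Given a strip $T$ of width $w$ parallel to $V$, and $r>0$, take the union of the sets $S_\jj(F)$ which meet $T$ and satisfy $\jj\in\I_V(w)$ and $\|A_\jj\|\leq r$. We call this union a \emph{$V$-column of resolution $r$}. Let $\tau(V)$ be the infimum of the $s\geq0$ such that, for some $C>0$,
\[
N_r\big(B(x,R)\cap\Gamma\big)\leq C(R/r)^s
\]
for all $x\in\R^2$, all $0<r<R$ and all $V$-columns $\Gamma$ of resolution $r$. Letting $w\to0$ shows that
\begin{equation}\label{slicecol}
\dA\big(F\cap(x+V)\big)\leq\tau(V)\qquad(x\in F).
\end{equation}

\begin{thm}[no separation]\label{main1}
If the IFS is tame, then
\[
\dA F=\max_{V\in X_h}\big(\dA\pi_VF+\tau(V)\big).
\]
At most one hyperbolic direction fails to attain the maximum.
\end{thm}

We prove Theorem \ref{main1} in Section \ref{pf1}. The lower bound adapts a pigeonholing idea from \cite{AR}. However, slices of weak tangents, as used there, do not give the right value without domination. The carpet in \cite[Section 3.2]{F14} has Assouad dimension $3/2$, although both of its projections are intervals and a weak tangent contains a horizontal segment.

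To pass from columns to slices we need to know which thin rectangles the IFS can make roughly square. Let $\cond A=\|A\|\|A^{-1}\|$. For $0<e\leq1$ let $D_{V,e}$ be the linear map which is the identity on $V$ and multiplication by $e$ on $V^\perp$, and put
\[
\Delta(V,e)=\inf_\ii\,\cond(A_\ii D_{V,e}).
\]
We say that $V$ is \emph{conical} if $\liminf_{e\to0}\Delta(V,e)<\infty$, and \emph{uniformly conical} if $\sup_e\Delta(V,e)<\infty$. Taking powers of $A_\hh$ shows that hyperbolic directions are uniformly conical. A \emph{thick cusp} is a direction in $X$ which is not conical and is fixed by $A_\ii$ and $A_\jj$ for two words with $\ii\jj\neq\jj\ii$.

\begin{thm}[slices]\label{main2}
Suppose that the IFS is tame, and that it is box-like or satisfies the SSC. Then there are $V\in X$ and $x\in F$ such that
\[
\dA F\leq\dA\pi_VF+\dH\big(F\cap(x+V)\big).
\]
If there is no thick cusp, then equality holds for this $V$ and $x$, and
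\[
\dA F=\max_{V\in X}\,\max_{x\in F}\Big(\dA\pi_VF+\dA\big(F\cap(x+V)\big)\Big).
\]
In particular, $F$ is then fibre stable.
\end{thm}

We prove Theorem \ref{main2} in Sections \ref{pf2a} and \ref{pf2b}. Thick cusps are rare, as the next result shows. Recall that an IFS is \emph{strongly irreducible} if no non-empty finite set of directions is preserved by all the $A_i$.

\begin{prop}\label{nocusp}
For a tame IFS, every direction in $X$ is uniformly conical in each of the following cases:
\begin{itemize}
\item[(1)] the IFS is not strongly irreducible, for example if it is box-like;
\item[(2)] the IFS is weakly dominated;
\item[(3)] some $A_\ii$ has an eigenvalue whose argument is an irrational multiple of $\pi$.
\end{itemize}
Moreover, if $(A_i)_{i\in\I}$ lies outside a certain countable union of proper algebraic varieties, then the IFS is tame and has no thick cusp.
\end{prop}

This is proved in Section \ref{prelim}. So Theorem \ref{main2} gives the Assouad dimension of all non-conformal box-like carpets, answering that part of \cite[Question 4.1]{F14}. It also shows that, for Lebesgue almost every choice of linear parts, \emph{every} strongly separated attractor is fibre stable. For the lower dimension, cusps make no difference.

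\begin{thm}[lower dimension]\label{main3}
If the IFS is tame and satisfies the SSC, then
\[
\dL F=\min_{V\in X}\,\min_{x\in F}\Big(\dL\pi_VF+\dL\big(F\cap(x+V)\big)\Big).
\]
\end{thm}

We prove Theorem \ref{main3} in Section \ref{pf3}. The lower dimension of irreducible systems was studied in \cite{BKY}, so the main new case is that of carpets without a grid. Tameness cannot be dropped from any of the three theorems.

\begin{thm}[failure of fibre stability]\label{main4}
For each integer $q\geq5$ there is a planar IFS satisfying the SSC, with $X=\{V\}$, such that $\pi_VF$ and all the slices $F\cap(x+V)$, $x\in F$, are Ahlfors regular of dimension $\tau(V)=\log2/\log q$, and yet
\[
\dL F\leq\frac{\log3}{\log q}<2\,\frac{\log2}{\log q}<1\leq\dA F.
\]
\end{thm}

\subsection{Dimension results for sponges}

Now suppose that the $S_i$ map $[0,1]^d$ into itself and that the $A_i$ are diagonal with entries in $(0,1)$. Group together the coordinates which have the same ratio under every map. Then $\R^d=E_1\times\dots\times E_m$, the map $S_i$ acts on $E_n$ as a homothety of ratio $\lambda_{i,n}$, and the linear forms
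\[
\chi_n(p)=\sum_{i\in\I}p_i\log(1/\lambda_{i,n})\qquad(p\in\R^\I)
\]
are distinct. Call an ordering $\sigma=(\sigma_1,\dots,\sigma_m)$ of $\{1,\dots,m\}$ \emph{admissible} if there are vectors $p^1\geq p^2\geq\dots\geq p^{m-1}\geq0$ (coordinatewise) with
\begin{equation}\label{adm}
\chi_{\sigma_k}(p^n)<1\ \text{ for }k\leq n,\qquad\chi_{\sigma_k}(p^n)>1\ \text{ for }k>n.
\end{equation}
This is a finite system of linear inequalities.

Given $\sigma$, write $i\sim_ni'$ if $S_i$ and $S_{i'}$ act identically on $E_{\sigma_1}\times\dots\times E_{\sigma_n}$. All letters are $\sim_0$-equivalent. The \emph{fibre system} $\mathcal F^\sigma_n(i)$ is the set of distinct maps induced on $E_{\sigma_n}$ by the $S_{i'}$ with $i'\sim_{n-1}i$. Let $s_n^\sigma(i)$ be its similarity dimension. We call $F$ a \emph{separated sponge} if, for every admissible $\sigma$, every $\mathcal F_n^\sigma(i)$ satisfies the open set condition with the open unit cube of $E_{\sigma_n}$. This is the separation of principal projections condition of \cite{FK}, imposed for admissible orderings. It holds for Lalley--Gatzouras sponges. It also holds for \emph{Bara\'nski sponges}, in which any two of the boxes $S_i((0,1)^d)$ have equal or disjoint projections on each axis.

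\begin{thm}[sponges]\label{main5}
If $F$ is a separated sponge, then
\[
\dA F=\max_\sigma\sum_{n=1}^m\max_{i\in\I}s_n^\sigma(i),\qquad
\dL F=\min_\sigma\sum_{n=1}^m\min_{i\in\I}s_n^\sigma(i),
\]
where $\sigma$ ranges over the admissible orderings.
\end{thm}

We prove Theorem \ref{main5} in Section \ref{sponges}. It answers \cite[Question 4.2]{F14}. When $d=m=2$, an ordering is admissible exactly when $\lambda_{i,\sigma_1}>\lambda_{i,\sigma_2}$ for some $i$, and we recover the horizontal, vertical and mixed formulae of \cite{F14}.

\section{An example with a Jordan block}\label{example}

Here we prove Theorem \ref{main4}. Consider the four maps
\[
z\mapsto Az+(a,b),\qquad a,b\in\{0,1\},\qquad A=\frac1q\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
The set $X$ consists of the vertical direction $V$, and
\[
F=\Big\{\sum_{k\geq0}q^{-k}(a_k,\ ka_k+b_k):a_k,b_k\in\{0,1\}\Big\}.
\]
The first coordinate of a point determines $(a_k)$, and the second then determines $(b_k)$, so the SSC holds. Let $K=\{\sum_{k\geq0}q^{-k}a_k:a_k\in\{0,1\}\}$. Then $\pi_VF=K$ and every non-empty vertical slice is a translate of $K$. A column of resolution $r$ lies within $O(r)$ of boundedly many slices, so $\tau(V)=\log2/\log q$.

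\medskip\noindent\textbf{The Assouad dimension.} We construct long approximate arithmetic progressions, in the spirit of \cite{FHOR}. Fix $N$, let $L$ be a large integer, and put $m_i=2^{N-i}L$ for $1\leq i\leq N$ and $n=\sum_iq^{m_i}$. Define
\[
v_i=q^{-(n+m_i)}(1,\ n+m_i)-\sum_{l<i}q^{-(n+m_i-m_l)}(0,1).
\]
The integers $n+m_i-m_l$, for $l<i$, are positive and distinct. Let $z\in F$ have $b_k=1$ at these positions and all other digits zero. Adding $v_i$ changes $a_{n+m_i}$ to $1$ and changes the digits $b_{n+m_i-m_l}$, $l<i$, to $0$. Hence $z+v_1+\dots+v_i\in F$ for every $i\leq N$. Also
\[
q^nv_i=\Big(q^{-m_i},\ 1+q^{-m_i}\Big(m_i+\sum_{l>i}q^{m_l}\Big)\Big)\to(0,1)\qquad(L\to\infty).
\]
So a ball of radius $2Nq^{-n}$ contains $N$ points of $F$ which are $q^{-n}/2$-separated. Since $N$ is arbitrary, $\dA F\geq1$.

\medskip\noindent\textbf{The lower dimension.} Let $n=q^m$ and $R=q^{m-n}=nq^{-n}$. If $z\in F\cap B(0,R)$, then $a_k=0$ for $k<n$ and $b_k=0$ for $k<n-m$. Therefore
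\[
z/R=\Big(0,\ \sum_{k\geq0}q^{-k}(b_{n-m+k}+a_{n+k})\Big)+O(q^{-m}).
\]
The sum has digits in $\{0,1,2\}$, so $N_{q^{-m}R}(F\cap B(0,R))=O(3^m)$. As $0\in F$, this gives $\dL F\leq\log3/\log q$. \qed

\section{Open questions and discussion}\label{questions}

Theorem \ref{main4} shows that fibre stability fails in general. Our positive results leave three cases undecided. The first is that we use the absence of thick cusps for the lower bound in Theorem \ref{main2}, and we do not know whether this is necessary.

\begin{ques}
Can a strongly irreducible non-conformal IFS satisfy the SSC and fail to be fibre stable?
\end{ques}

The second concerns triangular systems. In Section \ref{example} the shear carries the horizontal digits into the vertical direction, so sums of the projection and the slice appear where one expects their product. We have only given bounds for that example.

\begin{ques}
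What are the Assouad and lower dimensions when the IFS is not tame?
\end{ques}

Finally, the lower dimension is sensitive to how neighbouring cylinders touch. Theorem \ref{main5} permits touching in a grid, but Theorem \ref{main3} does not permit it at all.

\begin{ques}
What is the lower dimension of a box-like carpet which has no grid structure and fails the SSC?
\end{ques}

\section{Proofs concerning planar sets}\label{planar}

Throughout this section the IFS is tame. The letters $c,C$ denote positive constants which may change from line to line. Unless we say otherwise, they do not depend on scales or on the parameters $M$ and $\rho$ used below.

\subsection{Preliminary results}\label{prelim}

Let $\kappa=\min_i\|A_i^{-1}\|^{-1}$. For a direction $W$ and a word $\jj$, write
\[
W_\jj=A_\jj^{-1}W,\qquad a_W(\jj)=\|\pi_WA_\jj\|,\qquad d_W(\jj)=\|A_\jj|_{W_\jj}\|.
\]
Then $\pi_WS_\jj(F)$ is a copy of $\pi_{W_\jj}F$ scaled by $a_W(\jj)$, and $S_\jj$ scales lines parallel to $W_\jj$ by $d_W(\jj)$. Both quantities are at most $\|A_\jj\|$, and appending a letter multiplies each by a factor in $[\kappa,\max_i\|A_i\|]$.

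We also use this notation with an oriented line $\ell$ parallel to $W$ in place of $W$. Let $f_\ell$ be the signed distance from $\ell$, and let $\ell_\jj=S_\jj^{-1}\ell$, oriented so that $f_\ell\circ S_\jj=a_\ell(\jj)f_{\ell_\jj}$.

Let $F^\delta$ be the closed $\delta$-neighbourhood of $F$. Under the SSC, fix $\delta_0>0$ such that the sets $S_i(F^{\delta_0})$ are disjoint. They lie in $F^{\delta_0}$, so
\begin{equation}\label{ssc}
S_\ii(F^{\delta_0})\cap S_\jj(F^{\delta_0})=\emptyset\quad\text{if neither word is a prefix of the other.}
\end{equation}
In particular, if $x\in S_\ii(F)\cap\ell$, then every point of $F\cap\ell$ within $\delta_0d_\ell(\ii)$ of $x$ lies in $S_\ii(F)$.

\begin{lma}\label{structure}
\begin{itemize}
\item[(1)] $X$ is compact, $A_i^{-1}X\subseteq X$ for all $i$, and $X_h$ is dense in $X$.
\item[(2)] Either $X$ consists of two lines, each fixed by every $A_i$, or $X$ is \emph{minimal}, meaning that $\{W_\jj\}_\jj$ is dense in $X$ for every $W\in X$.
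\item[(3)] If $V_1\neq V_2$, or if $X=\{V_1\}=\{V_2\}$, then there is $c>0$ such that $\max_ka_{V_k}(\jj)\geq c\|A_\jj\|$ for all $\jj$.
\end{itemize}
\end{lma}

\begin{proof}
(1) The set $\mathcal R$ is compact and, up to scalars, is closed under multiplication by $A_i$ on either side. This gives the first two claims. If $B\in\mathcal R$ is not nilpotent, then products which are close to $B$ after normalisation have hyperbolic directions close to $\ker B$. If $B$ is nilpotent, then tameness gives $i$ with $A_i(\im B)\neq\ker B$, and we use $A_iB$ instead.

(2) Let $V\in X_h$ come from $A_\hh$, and let $U$ be the other eigenline. Then $A_\hh^{-n}W\to V$ for every $W\neq U$. So $V$ is in the closure of $\{W_\jj\}_\jj$ unless $W=U$ and $U$ is fixed by every $A_i$. If this exception never occurs with $U\in X$, then $X$ is minimal by (1). Otherwise, take $B\in\mathcal R$ with kernel $U$. If $\im B\neq V$, then the normalised matrices $A_\hh^nB$ accumulate at a nilpotent element of $\mathcal R$, contradicting tameness. So $\im B=V$. Applying this to $A_iB$ gives $A_iV=V$. Thus all the $A_i$ are diagonal with respect to $U$ and $V$, and $X=\{U,V\}$.

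(3) This is clear if $V_1\neq V_2$. If $X=\{V\}$, then $V$ is invariant by (1). Failure of the inequality would give $B\in\mathcal R$ with $\im B=V=\ker B$, contradicting tameness.
\end{proof}

The \emph{components} of $X$ are the two singletons in the first case of (2), and $X$ itself in the second. Each component is minimal and contains a hyperbolic direction.

\begin{proof}[Proof of Proposition \ref{nocusp}]
If $X$ is finite, then $X=X_h$ and every direction in $X$ is uniformly conical. This covers systems which preserve a pair of lines. A finite invariant set of lines consists of eigenlines of $A_\hh$, so has at most two elements. In the remaining cases of (1) and (2), therefore, $X$ is infinite and $\mathcal R$ contains no nilpotent matrix.

We claim that $Y=\{\im B:B\in\mathcal R\}$ is then disjoint from $X$. Suppose that $\im B'=\ker B$ with $B,B'\in\mathcal R$. For every word $\ii$, including the empty word, $B'A_\ii B$ is nilpotent and hence zero. So $A_\ii(\im B)=\ker B'$ for all $\ii$. Thus $\ker B'\in X$ is invariant, contradicting minimality.

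Now let $W=\ker B$, where $A_{\ii_n}/\|A_{\ii_n}\|\to B$, and let $e$ be small. Let $\kk_n$ be the shortest suffix of $\ii_n$ with $\cond A_{\kk_n}\geq1/e$. Along a subsequence $A_{\kk_n}/\|A_{\kk_n}\|\to A$, with $1/e\leq\cond A\leq1/(\kappa e)$. A multiple of $BA^{-1}$ lies in $\mathcal R$, so $AW\in X$. Since $e$ is small, the major axis of the image of the unit disc under $A$ is close to $Y$, and so makes an angle at least $c$ with $AW$. Hence $\|A|_W\|\leq Ce$. It follows that $AD_{W,e}$ has norm at most $Ce$ and determinant at least $\kappa e^2$ in modulus. Thus $\Delta(W,e)\leq C$.

In case (3), the powers of $A_\ii$ have bounded condition number, and one of them takes a given $W$ to within angle $e$ of a fixed $V\in X_h$. So $\Delta(W,e)\leq C\Delta(V,e)$.

Finally, if $\ii\jj\neq\jj\ii$, then $\det(A_\ii A_\jj-A_\jj A_\ii)$ is a polynomial in the matrix entries which vanishes exactly when $A_\ii$ and $A_\jj$ are simultaneously triangularisable over $\mathbb C$. It is not identically zero: if the $A_i$ freely generate a free group, then $A_\ii$ and $A_\jj$ generate a non-solvable group. Suppose that none of these polynomials vanishes. Then the IFS is irreducible and has no thick cusp. It is non-conformal because the squares of linear similarities of the plane commute.
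\end{proof}

\begin{lma}\label{rect}
Let $s>\dA F$. Suppose that a rectangle has a side of length $R$ parallel to $V$ and a side of length $eR$, where $e\leq1$. If it contains $N$ points of $F$ which become $\rho$-separated when the rectangle is rescaled to the unit square, then $N\leq C_s(\Delta(V,e)/\rho)^s$.
\end{lma}

\begin{proof}
Choose $\ii$ with $\cond(A_\ii D_{V,e})\leq2\Delta(V,e)$. The images of the points under $S_\ii$ lie in $F$, and their diameter is at most $2\sqrt2\,\Delta(V,e)/\rho$ times their least separation.
\end{proof}

For a component $Z$, let $\Phi_Z$ be the compact set of affine functions $\varphi:\R^2\to\R$ such that $\kappa\leq|\nabla\varphi|\leq1$, the level lines have direction in $Z$, and $\min_F|\varphi|\leq1$.

\begin{lma}[colouring]\label{colour}
The function $W\mapsto\dA\pi_WF$ takes a constant value $\eta$ on $Z$. There is $c>0$ with the following property. For each $\eps>0$ and arbitrarily large integers $M$, there are $\theta\in(0,1)$ and a Borel map assigning to each $\varphi\in\Phi_Z$ one of finitely many intervals $J(\varphi)$ of length $2\theta$, such that $\varphi(F)\cap J(\varphi)$ contains at least $M^{\eta-\eps}$ points which are $c\theta/M$-separated.
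\end{lma}

We call $J(\varphi)$ the \emph{colour} of $\varphi$.

\begin{proof}
Let $V\in Z$ and $\eta=\dA\pi_VF$. Suppose that $\eta>\eps$; otherwise one point suffices. For arbitrarily large $M$ there is a finite set $P\subseteq F$ with $\#P\geq M^{\eta-\eps}$ whose images under $\pi_V$ have diameter $w_0>0$ and are $w_0/M$-separated. For all $W$ in a neighbourhood $\mathcal N$ of $V$, the images under $\pi_W$ have diameter at most $2w_0$ and are $w_0/(2M)$-separated. By minimality and compactness there is a finite set of words $\kk$ such that each $W\in Z$ has $W_\kk\in\mathcal N$ for one of them. Considering $\pi_WS_\kk(P)$ gives $\dA\pi_WF\geq\eta-\eps$. This proves the first claim.

Now take $V$ hyperbolic, coming from $A_\hh$, and shrink $\mathcal N$ so that $A_\hh^{-1}\mathcal N\subseteq\mathcal N$. For $\varphi\in\Phi_Z$, choose $\kk$ as above for the direction of its level lines. The functions $\varphi\circ S_\kk\circ S_\hh^n$, $n\geq0$, all have level lines with direction in $\mathcal N$. The lengths of their gradients start above a bound independent of $\varphi$, and decrease to zero by factors of at least $\kappa^{|\hh|}$. So if $\theta$ is small enough, then for every $\varphi$ one of these lengths lies between $\kappa^{|\hh|}\theta/(2w_0)$ and $\theta/(2w_0)$. The corresponding image of $P$ lies in $\varphi(F)$, has diameter at most $\theta$, and is $c\theta/M$-separated with $c=\kappa^{|\hh|}/4$. Let $J(\varphi)$ be the leftmost interval $[k\theta,(k+2)\theta]$, $k\in\mathbb Z$, which contains enough $c\theta/M$-separated points of $\varphi(F)$.
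\end{proof}

If $\ell$ has direction in $Z$, $\jj\in\I_\ell(w)$, and $S_\jj(F)$ comes within $w$ of $\ell$, then $w^{-1}f_\ell\circ S_\jj\in\Phi_Z$. We give $\jj$ the colour of this function. For each colour there is thus a single strip of width $2\theta w$, parallel to $\ell$, in which every $S_\jj(F)$ of that colour has $M^{\eta-\eps}$ points whose projections along $\ell$ are $c\theta w/M$-separated.

\subsection{Proof of Theorem \ref{main1}}\label{pf1}

\textbf{Upper bound.} Let $V_1,V_2\in X_h$ be any two distinct directions, or let both be the only element of $X$. Take $c\leq1$ from Lemma \ref{structure}(3). Let $0<r<R\leq1$, $x\in F$ and $w=cr$. A coding of a point $z\in F\cap B(x,R)$ has a prefix in $\I_{V_1}(w)$ and a prefix in $\I_{V_2}(w)$. The longer one, $\jj$, has $a_{V_k}(\jj)\leq w$ for both $k$, and so $\|A_\jj\|\leq r$.

For each $k$, cover $F\cap B(x,R)$ by at most $C(R/r)^{\dA\pi_{V_k}F+\eps}$ strips of width $w$ parallel to $V_k$. We have just shown that each $z$ lies in the column of resolution $r$ defined by one of these strips. Hence
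\[
N_r\big(F\cap B(x,R)\big)\leq C\sum_{k=1,2}(R/r)^{\dA\pi_{V_k}F+\tau(V_k)+2\eps}.
\]
Thus $\dA F\leq\dA\pi_{V_k}F+\tau(V_k)$ for at least one $k$.

\medskip\noindent\textbf{Lower bound.} Let $V\in X_h$, and call the coordinate along $V$ the height. Take $0<t<\tau(V)$, or $t=0$ if $\tau(V)=0$. Apply Lemma \ref{colour} to the component of $V$, and let $K$ be large, depending on $M$. In each column, colour the words $\jj$ using the central line of the strip, and mark the height of one point of each $S_\jj(F)$.

We claim that there are a column of some resolution $r$, a colour, and an $M$-adic interval of length $R\geq Kr$, such that at least $M^t$ of the $M$ children of the interval contain marks of that colour. This is trivial if $t=0$. Otherwise, suppose that it fails. Then the marks of each colour in an interval of length $R\geq r$ can be covered by $C(M,K)(R/r)^t$ intervals of length $r$. A non-empty column has $w<r/\kappa$, so it lies in a strip of width $O(r)$, and its pieces have diameter $O(r)$. As the number of colours is fixed, we obtain $\tau(V)\leq t$, a contradiction.

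Choose one word of that colour from every third marked child. If $K$ is large, the heights of points in different chosen pieces differ by at least $R/M$, all lie in an interval of length $2R$, and $\theta w\leq R$. So a $2\theta w\times2R$ rectangle contains at least $M^{t+\eta-\eps}/3$ points of $F$ which are $c/M$-separated after rescaling. Since $V$ is uniformly conical and $M$ is arbitrarily large, Lemma \ref{rect} gives $\dA F\geq\eta+t-\eps$. \qed

\subsection{Proof of Theorem \ref{main2}: the upper bound}\label{pf2a}

The first assertion follows from Theorem \ref{main1}, the constancy of $\eta$, and the next lemma.

\begin{lma}\label{real}
Assume that the IFS is box-like or satisfies the SSC, and let $V$ lie in a component $Z$. Then $\dH(F\cap\ell)\geq\tau(V)$ for some line $\ell$ which meets $F$ and has direction in $Z$.
\end{lma}

\begin{proof}
Let $s=\tau(V)>0$, and suppose that $\mathcal H^s(F\cap\ell)=0$ for all such lines. Let $\gamma>0$, to be chosen below. Each slice has a finite cover by open discs of diameters $\rho_k<1/2$ with $\sum\rho_k^s<\gamma$. The same discs cover $F^\delta\cap\ell'$ if $\delta$ is small and $\ell'$ is near $\ell$. By compactness there are $\delta,\rho_0>0$ and $0<s'<s$ such that, for every line $\ell$ with direction in $Z$,
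\begin{equation}\label{cover}
F^\delta\cap\ell\text{ is covered by segments of lengths }\rho_k\in[\rho_0,1/2]\text{ with }\sum\rho_k^{s'}\leq\gamma.
\end{equation}
Under the SSC we take $\delta\leq\delta_0/2$.

Consider a $V$-column of resolution $r$, defined by a strip $T$ of width $w$ with central line $\ell$. For each of its words $\jj$ pick $z_\jj\in S_\jj(F)\cap T$. Since $a_V(\jj)>\kappa w$, there is $y_\jj\in\ell$ with $|S_\jj^{-1}y_\jj-S_\jj^{-1}z_\jj|\leq1/\kappa$. Then $|y_\jj-z_\jj|\leq r/\kappa$, so the column lies within $O(r)$ of $Y=\{y_\jj\}$.

Let $I\subset\ell$ be a segment of length $R\in[Kr,1)$, where $K$ is large. If $y_\jj\in I$, write $\jj=\ii\kk$ with $d_V(\ii)\leq R<d_V(\ii^-)$. Since $d_V(\jj)\leq R/K$, the word $\kk$ is long. So for $K$ large enough in terms of $\delta$ we have $S_\ii^{-1}y_\jj\in F^\delta\cap\ell_\ii$.

The number of prefixes $\ii$ arising in this way is at most a constant $N_0$ depending only on the IFS. Under the SSC, this is because $S_\ii(F^{\delta_0})$ contains the segment of $\ell$ of length $\delta_0\kappa R$ centred at $y_\jj$, and these segments are disjoint by \eqref{ssc}. In the box-like case $V$ is an axis, and $S_\ii([0,1]^2)$ contains a $\kappa w\times\kappa R$ rectangle containing $z_\jj$. These rectangles have disjoint interiors and lie in a common rectangle of size $O(w)\times O(R)$.

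Take $\gamma=1/N_0$. Applying \eqref{cover} to each $\ell_\ii$ covers $Y\cap I$ by segments with lengths in $[\kappa\rho_0R,R/2]$, whose $s'$th powers sum to at most $R^{s'}$. Repeat this until all lengths are less than $Kr$. This gives $N_r(Y\cap I)\leq C(R/r)^{s'}$, with $C$ independent of the column. Hence $\tau(V)\leq s'<s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main2}: the lower bound}\label{pf2b}

If the IFS is box-like, then $X=X_h$, and the lower bound follows from Theorem \ref{main1} and \eqref{slicecol}. So assume the SSC and that there is no thick cusp. Fix a component $Z$, and let $\mathcal L$ be the compact set of oriented lines which meet $F$ and have direction in $Z$. Theorem \ref{main1} gives $\dA F\geq\eta$. By \eqref{slicecol} and Lemma \ref{real}, it remains to prove that
\begin{equation}\label{goal}
\dA F\geq\eta+s\qquad\text{if }s>0\text{ and }\mathcal H^s(F\cap\ell_*)>0\text{ for some }\ell_*\in\mathcal L.
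\end{equation}
The argument of Section \ref{pf1} does not suffice. It gives no control over the shape of the rectangle, and now only a sparse set of shapes can be made square. We first show that there are few non-conical directions.

\begin{lma}\label{countable}
All but countably many directions in $X$ are conical.
\end{lma}

\begin{proof}
Let $\mathbb D$ be the unit disc. The ellipses $g\mathbb D$, $g\in GL_2(\R)$, taken up to dilation, form the hyperbolic plane with distance $\log\cond(g^{-1}g')$. Its boundary is the circle of directions, and $e\mapsto D_{W,e}\mathbb D$ traces the ray from $o=\mathbb D$ to $W$. Put $p_\ii=A_\ii^{-1}\mathbb D$. These points accumulate at every point of $X$, and $\log\Delta(W,e)$ is the distance from $D_{W,e}\mathbb D$ to $\{p_\ii\}$. Let $\Omega$ be the union of the geodesic segments from $p_\ii$ to $p_{j\ii}$, over all words $\ii$ and letters $j$. These segments have bounded length, and $\Omega$ is connected and contains $o$.

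If $W$ is not conical, there is an integer $K\geq1$ such that the ray to $W$, from distance $K$ onwards, stays more than $1$ away from $\Omega$. Suppose that infinitely many $W\in X$ share the same $K$. Choose three of them, $W_1,W_2,W_3$ in this order, so close that the arc of radius $K$ about $o$ between the rays to $W_1$ and $W_3$ has length less than $1$. This arc and the tails of those two rays form a curve which misses $\Omega$. But the curve separates $o$ from the points $p_\ii$ near $W_2$, a contradiction.
\end{proof}

\noindent\textbf{A stationary chain of slices.} We use a version of Furstenberg's construction \cite{Fur}. Identify $F$ with $\I^{\mathbb N}$. By Frostman's lemma there is a probability measure $\mu$ on $F\cap\ell_*$ with $\mu(S_\ii F)\leq Cd_{\ell_*}(\ii)^s$. Let $i_1,i_2,\dots$ be the digits of a $\mu$-random point, and put $\ell_k=(\ell_*)_{i_1\cdots i_k}\in\mathcal L$. Let $P_n$ be the average of the laws of $(\ell_k,i_{k+1})$ over $0\leq k<n$. By concavity of conditional entropy and the chain rule,
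\[
H_{P_n}(i\mid\ell)\geq\frac1nH(i_1,\dots,i_n)\geq s\int-\log d_\ell(i)\,dP_n-\frac{\log C}n.
\]
Conditional entropy is upper semicontinuous. So a weak limit point $P$ of $(P_n)$ satisfies $H_P(i\mid\ell)\geq s\int-\log d_\ell(i)\,dP$, and $\ell$ and $\ell_i$ have the same law under $P$.

From now on $(\ell_k,i_{k+1})_{k\geq0}$ is the stationary Markov chain in which each pair has law $P$ and $\ell_{k+1}=(\ell_k)_{i_{k+1}}$. Let $\mu_\ell$ be the law of $(i_k)$ given $\ell_0=\ell$. It is supported on $F\cap\ell$, because every $\ell_k$ meets $F$. By the ergodic theorem the limits
\[
h=\lim_n-\frac1n\log\mu_{\ell_0}(S_{i_1\cdots i_n}F),\qquad\chi=\lim_n-\frac1n\log d_{\ell_0}(i_1\cdots i_n)>0
\]
exist almost surely, and $\mathbb Eh\geq s\,\mathbb E\chi$. The invariant event $\{h\geq s\chi\}$ thus has positive probability. Invariant events of a stationary Markov chain are determined by its initial state, so after conditioning we may assume that $h\geq s\chi$ almost surely.

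Let $Y_M$ be the shortest prefix $\ii$ with $d_{\ell_0}(\ii)\leq1/M$. For almost every $\ell$, the measure $\mu_\ell$ has no atoms and, by Fatou's lemma,
\begin{equation}\label{ent}
\liminf_{M\to\infty}H_{\mu_\ell}(Y_M)/\log M\geq s.
\end{equation}

Almost every $\ell$ has a conical direction. If not, Lemma \ref{countable} gives a non-conical $W$ such that $\ell_0$ is parallel to $W$ with positive probability. On this event, almost surely, $\ell_k$ is parallel to $W$ for infinitely many $k$. The corresponding words $i_1\cdots i_k$ fix $W$, and they commute since $W$ is not a thick cusp. So they are powers of one word, and $(i_k)$ is periodic. There are only countably many periodic sequences, so this has probability zero.

\medskip\noindent\textbf{Colours forget the first digits.} Fix $\eps$, and fix $M$ and $\theta$ as in Lemma \ref{colour}, with $Q$ colours. For $t>0$ let $c_t$ be the colour of the prefix of $(i_k)$ which lies in $\I_{\ell_0}(e^{-t})$. Let $g_m(\ell,t)$ be the mutual information of $(i_1,\dots,i_m)$ and $c_t$ under $\mu_\ell$. We claim that
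\begin{equation}\label{forget}
\mathbb E\int_0^\infty g_m(\ell_0,t)\,dt<\infty\qquad\text{for every }m.
\end{equation}
Put $\Lambda=m\log(1/\kappa)$ and $t_k=-\log a_{\ell_0}(i_1\cdots i_{km})\leq k\Lambda$. Given $\ell_0$ and the first $km$ digits, and provided that $t>t_k$, the colour $c_t$ is the colour at time $t-t_k$ for the chain started at $\ell_{km}$. The chain rule for mutual information and the Markov property therefore give
\[
\log Q\geq\sum_{k<n}\mathbb E\big[g_m(\ell_{km},t-t_k)\,\mathbf 1_{t>t_k}\big].
\]
Integrating over $0<t<2n\Lambda$ and using stationarity, we obtain
\[
2n\Lambda\log Q\geq n\,\mathbb E\int_0^{n\Lambda}g_m(\ell_0,t)\,dt.
\]
Dividing by $n$ and letting $n\to\infty$ proves \eqref{forget}.

\medskip\noindent\textbf{Conclusion.} Fix a line $\ell$ with conical direction $W$ for which \eqref{ent} holds and $\int_0^\infty g_m(\ell,t)\,dt<\infty$ for all $m$ and all the values of $M$ in Lemma \ref{colour}. Choose $\xi_n\to0$ with $\Delta(W,\xi_n)\leq C$. Take such an $M$, large, and take $m$ so that $Y_M$ is determined by the first $m$ digits. For large $n$ there is $t$ with $|t-\log(\theta/\xi_n)|\leq1$ and $g_m(\ell,t)\leq1$. Then
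\[
H_{\mu_\ell}(Y_M\mid c_t)\geq(s-\eps)\log M-1.
\]
So there are at least $M^{s-\eps}/3$ points of $F\cap\ell$ with the same colour $c_t$ and different prefixes $Y_M$. They are $c/M$-separated by \eqref{ssc}. The pieces $S_\jj(F)$, $\jj\in\I_\ell(e^{-t})$, which contain them have diameters tending to zero as $n\to\infty$.

Hence a rectangle of width $2\theta e^{-t}$ and fixed height contains at least $M^{s+\eta-2\eps}/3$ points of $F$ which are $c/M$-separated after rescaling. Its aspect ratio is within a constant factor of $\xi_n$, and changing $e$ by a bounded factor changes $\Delta(W,e)$ by a bounded factor. Lemma \ref{rect} now gives $\dA F\geq\eta+s-2\eps$, which proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main3}}\label{pf3}

For a component $Z$ define
\[
p=\liminf_{\rho\to0}\inf_{W\in Z}\frac{\log N_\rho(\pi_WF)}{-\log\rho},\qquad
u=\liminf_{\rho\to0}\inf_{W\in Z,\,x\in F}\frac{\log N_\rho(F\cap(x+W))}{-\log\rho}.
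\]

\noindent\textbf{Lower bounds.} Let $W\in Z$, $x\in F$ and $0<r<R<1$. Take a prefix $\ii$ of $x$ with $a_W(\ii)$ comparable to $R$. Then $\pi_WS_\ii(F)$ contains at least $c(R/r)^{p-\eps}$ points which are $r$-separated, where $c$ depends on $\eps$. Taking instead $d_W(\ii)$ comparable to $R$ shows that $F\cap(x+W)$ contains at least $c(R/r)^{u-\eps}$ such points within $O(R)$ of $x$. Thus $\dL\pi_WF\geq p$ and $\dL(F\cap(x+W))\geq u$.

Next take a prefix $\ii$ of $x$ with $\|A_\ii\|$ comparable to $R$. By Lemma \ref{structure}(3), $a_W(\ii)\geq cR$ for some $W\in X$. So $S_\ii(F)$ contains $c(R/r)^{p-\eps}$ points with $r$-separated images under $\pi_W$, where $p$ belongs to the component of $W$. Applying the estimate for slices at each of these points gives $\dL F\geq\min_Z(p+u)$.

It remains to find, in each component $Z$, a direction $V$ and a point $x$ with $\dL\pi_VF\leq p$ and $\dL(F\cap(x+V))\leq u$, and to show that $\dL F\leq p+u$.

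\medskip\noindent\textbf{A smallest projection.} Let $s>p$ and $n\geq1$. The set of $W\in Z$ such that $N_\rho(\pi_WF)<\rho^{-s}$ for some $\rho<1/n$ is open. It is also dense. Otherwise, by minimality and compactness, finitely many words would suffice to send every $W\in Z$ into its complement. This would give $N_\rho(\pi_WF)\geq c\rho^{-s}$ for all $W\in Z$ and small $\rho$, contradicting $s>p$. By Baire's theorem, some $V\in Z$ has $\underline{\dim}_{\mathrm B}\pi_VF\leq p$, and so $\dH\pi_VF\leq p$.

We may take $V$ uniformly conical. If the IFS is not strongly irreducible, this is automatic by Proposition \ref{nocusp}. If it is strongly irreducible, then $\dH\pi_VF=\min\{1,\dH F\}$ for every direction $V$, by \cite[Theorem 1.4]{BKK}, which completes and extends a result of \cite{BHR}. In that case we can replace $V$ by a hyperbolic direction.

\medskip\noindent\textbf{A smallest slice.} Let $s>u$. Call $x\in F$ \emph{$(s,n)$-sparse} if it has a prefix $\ii$ with $|\ii|\geq n$ such that
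\begin{equation}\label{sparse}
N_{\rho d_V(\ii)}\big(S_\ii(F)\cap(x+V)\big)<\rho^{-s}\qquad\text{for some }\rho<1/n.
\end{equation}
An open cover of a slice also covers all nearby slices, and $S_\ii(F)$ is open in $F$. So these points form an open subset of $F$. They are also dense. Indeed, there are $\rho<1/n$ and $(W,y)\in Z\times F$ with $N_\rho(F\cap(y+W))<\rho^{-s}$. By minimality any word has arbitrarily long extensions $\ii$ with $V_\ii$ as close to $W$ as we please, and then $x=S_\ii(y)$ satisfies \eqref{sparse}. By Baire's theorem, some $x$ is $(s,n)$-sparse for all $n$ and all rational $s>u$. By the remark after \eqref{ssc}, $\dL(F\cap(x+V))\leq u$.

\medskip\noindent\textbf{Upper bound.} Let $s>u$ and $s'>p$, and take $x,\ii,\rho$ as in \eqref{sparse} with $\rho$ small. The cover in \eqref{sparse} also covers $S_\ii(F)\cap T$ for some open strip $T$ around $x+V$. Put $E=\pi_VS_\ii(F)$. For every $w_0>0$ there are $w\leq w_0$ and $y\in E$, within $2w_0$ of $\pi_Vx$, such that
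\[
N_{\rho w}\big(E\cap B(y,w)\big)\leq\rho^{-s'}.
\]
If not, start from $y=\pi_Vx$ and $w=w_0$, and repeatedly choose $c\rho^{-s'}$ points of $E\cap B(y,w)$ which are $10\rho w$-separated, replacing $w$ by $\rho w$ each time. This produces a Cantor set in $E$ of Hausdorff dimension at least $\log(c\rho^{-s'})/\log(1/\rho)$. For small $\rho$ this exceeds $p$, which is impossible.

Choose $z\in S_\ii(F)$ with $\pi_Vz=y$. Let $\Pi$ be the rectangle centred at $z$ with width $2w$ and with height $R=\delta_0d_V(\ii)$ along $V$. If $w_0$ is small, then $\Pi\subset T\cap S_\ii(F^{\delta_0})$. So $F\cap\Pi\subseteq S_\ii(F)\cap T$ is covered by $C\rho^{-s-s'}$ copies of $\Pi$ scaled by $\rho$.

Since $V$ is uniformly conical, there is $\kk$ with $\cond(A_\kk D_{V,2w/R})\leq C$. Then $S_\kk(\Pi)$ contains a ball $B(S_\kk z,R')$, with $R'$ comparable to its diameter. Also $F\cap S_\kk(\Pi)=S_\kk(F\cap\Pi)$ by \eqref{ssc}. Therefore
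\[
N_{\rho R'}\big(F\cap B(S_\kk z,R')\big)\leq C\rho^{-s-s'}.
\]
As $\rho$ is arbitrarily small, $\dL F\leq s+s'$. \qed

\section{Proofs concerning sponges}\label{sponges}

\subsection{Preliminary results}

If all the maps fix $0$ in some real coordinate, replace $[0,1]$ by $[-1,1]$ in that coordinate. If all fix $1$, use $[0,2]$. The open set conditions persist, because such a coordinate separates no two boxes. We obtain a box $Q=Q_1\times\dots\times Q_m$ which every $S_i$ maps into itself. If $\mathbf b$ is a word containing each letter once, then $S_{\mathbf b}(Q)$ lies in the interior of $Q$.

Write $x(\omega)\in F$ for the point coded by $\omega\in\I^{\mathbb N}$. Let $L_n(\omega,r)$ be the least $k$ with $\lambda_{\omega_1,n}\cdots\lambda_{\omega_k,n}\leq r$. Put $s_n^+=\max_is_n^\sigma(i)$ and $s_n^-=\min_is_n^\sigma(i)$, suppressing $\sigma$.

Fix an admissible $\sigma$, an index $n$ and a sequence $\omega$, and consider compositions $f_1\circ\dots\circ f_k$ with $f_l\in\mathcal F_n^\sigma(\omega_l)$. Call one \emph{$r$-stopped} if $k$ is the first time at which its ratio is at most $r$. The images of $Q_{\sigma_n}$ under distinct $r$-stopped compositions have disjoint interiors and sides comparable to $r$. In each fibre system, the $s_n^+$th powers of the ratios sum to at most $1$ and the $s_n^-$th powers sum to at least $1$. So, for $r<R$, the number $N$ of $r$-stopped extensions of an $R$-stopped composition satisfies
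\begin{equation}\label{fibre}
c(R/r)^{s_n^-}\leq N\leq C(R/r)^{s_n^+}.
\end{equation}

\begin{lma}\label{order}
For every $\omega$ and $0<r<1$ there is an admissible $\sigma$ with $L_{\sigma_1}(\omega,r)\geq\dots\geq L_{\sigma_m}(\omega,r)$.
\end{lma}

\begin{proof}
Let $p(k)$ be the vector counting the letters in $\omega_1\cdots\omega_k$, divided by $\log(1/r)$, and interpolate linearly. Define $t_n$ by $\chi_n(p(t_n))=1$, so that $L_n=\lceil t_n\rceil$. Replace $p(t)$ by $p(t)+v$, where $v$ is a small positive vector. This decreases $t_n$ by $\chi_n(v)/\chi_n(p'(t_n-))$. If $t_n=t_{n'}$ with $n\neq n'$, then $\chi_n$ and $\chi_{n'}$ are distinct forms which both equal $1$ at $p(t_n)$, so they are not proportional. Hence for generic small $v$ the new times are distinct, and all strict inequalities between the old times persist. List the coordinates in decreasing order of their new times. The points $p(t)+v$, with $t$ between consecutive times, satisfy \eqref{adm}.
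\end{proof}

\begin{lma}\label{blocks}
Let $\sigma$ be admissible and let $\mathbf b_1,\dots,\mathbf b_m$ be words. For all sufficiently small $R$ there is $\omega$ such that, writing $L^n=L_{\sigma_n}(\omega,R)$, the word $\mathbf b_n$ occurs immediately after position $L^n$ for each $n$, and $L^n+|\mathbf b_n|\leq L^{n-1}$ for $n\geq2$.
\end{lma}

\begin{proof}
Put $T=\log(1/R)$. Choose a sequence whose letter counts follow, with bounded error, the polygonal path through $0,Tp^{m-1},\dots,Tp^1$, and continue it arbitrarily. By \eqref{adm}, consecutive stopping times satisfy $L^{n-1}-L^n\geq cT-C$. Insert $\mathbf b_m$ after position $L^m$, then $\mathbf b_{m-1}$ after the new position $L^{m-1}$, and so on. Each insertion moves the later stopping times by an amount bounded independently of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main5}}

\textbf{Upper bound for the Assouad dimension.} Let $B$ be a ball of radius $R<1$ and let $r<R$. By Lemma \ref{order} it suffices, for each admissible $\sigma$, to cover the points $x(\omega)\in B$ whose stopping times $L^n=L_{\sigma_n}(\omega,r)$ are non-increasing in $n$. Let $\xi_n$ be the list of maps induced on $E_{\sigma_n}$ by the first $L^n$ letters of $\omega$. The data $\xi_1,\dots,\xi_m$ determine $x(\omega)$ to within $O(r)$.

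The lists $\xi_1,\dots,\xi_{n-1}$ determine the $\sim_{n-1}$ classes of the first $L^{n-1}\geq L^n$ letters. Given them, $\xi_n$ is an $r$-stopped composition from a known sequence of fibre systems, and its box meets the projection of $B$. Only boundedly many $R$-stopped boxes meet this projection. So by \eqref{fibre} there are at most $C(R/r)^{s_n^+}$ choices for $\xi_n$. Multiplying over $n$ gives the bound.

\medskip\noindent\textbf{Lower bound for the lower dimension.} Given $\omega$ and $r<R<1$, choose $\sigma$ by Lemma \ref{order} at scale $R$, and put $L^n=L_{\sigma_n}(\omega,R)$. We modify $\omega$ in $m$ steps. At step $n$ we may replace each letter after position $L^n$ by a $\sim_{n-1}$-equivalent letter. This leaves the coordinates $\sigma_1,\dots,\sigma_{n-1}$ of the point unchanged. By \eqref{fibre}, it allows at least $c(R/r)^{s_n^-}$ values of the coordinate $\sigma_n$ which are $r$-separated.

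At step $n$ the first $L^n$ letters are still those of $\omega$, so these values lie within $O(R)$ of the corresponding coordinate of $x(\omega)$. Later steps do not alter them. We thus obtain at least $c(R/r)^{\sum_ns_n^-}$ points of $F$ which are $r$-separated and lie within $O(R)$ of $x(\omega)$.

\medskip\noindent\textbf{The remaining two bounds.} Fix an admissible $\sigma$ and letters $i_1,\dots,i_m$. Let $K_n$ be the attractor of $\mathcal F_n^\sigma(i_n)$, and put $s=\sum_ns_n^\sigma(i_n)$. By the open set condition, $N_\rho(K_1\times\dots\times K_m)$ is comparable to $\rho^{-s}$. It suffices to show that $\dL F\leq s\leq\dA F$. Let $N$ be large, put $\rho=(\max_{i,n}\lambda_{i,n})^N$, and apply Lemma \ref{blocks} with $\mathbf b_n=\mathbf b\,i_n^N$. The constants below do not depend on $N$.

For each $n$, replace the block $i_n^N$ by an arbitrary word of length $N$ in letters $\sim_{n-1}$-equivalent to $i_n$. The first $L^n+|\mathbf b|$ maps induced on $E_{\sigma_n}$ do not change, since only blocks with larger index occur among those letters. The resulting points therefore come within $O(\rho R)$ of every point of a product $\prod_ng_n(K_n)$, where each $g_n$ is a homothety with ratio comparable to $R$. So some ball of radius $O(R)$ contains $c\rho^{-s}$ points of $F$ which are $\rho R$-separated, and $\dA F\geq s$.

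Finally, suppose that $|x(\omega')-x(\omega)|<cR$, with $c$ small. We show by induction on $n$ that $\omega'_k\sim_n\omega_k$ for all $k\leq L^n$. The previous step gives $\omega'_k\sim_{n-1}\omega_k$ for $k\leq L^n+|\mathbf b_n|$; for $n=1$ this is trivial. Up to that position, therefore, the two sequences induce maps on $E_{\sigma_n}$ from the same fibre systems. Their boxes at level $L^n$ either come from the same list of maps or have disjoint interiors. Since $\mathbf b$ follows position $L^n$ in $\omega$, the coordinate $\sigma_n$ of $x(\omega)$ is at distance comparable to $R$ from the boundary of its box. For small $c$ this excludes the second alternative, and the induction is complete.

The next $|\mathbf b|$ maps induced by $\omega'$ on $E_{\sigma_n}$ can be chosen in boundedly many ways, and the following $N$ maps belong to $\mathcal F_n^\sigma(i_n)$. So the coordinate $\sigma_n$ of $x(\omega')$ lies within $O(\rho R)$ of one of boundedly many copies of $K_n$, each scaled by a factor comparable to $R$. Hence
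\[
N_{\rho R}\big(F\cap B(x(\omega),cR/2)\big)\leq C\rho^{-s},
\]
and letting $N\to\infty$ gives $\dL F\leq s$. \qed

\end{document}
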